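\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\H{\mathrm{H}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

\title[Existence of integer relative Heffter arrays]{Integer relative Heffter arrays exist
for all but finitely many admissible parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t$ be a divisor of $2ms$ and put $\ell=\frac{2ms}{t}+1$. An integer relative Heffter array
$\H_t(m,n;s,k)$ is a partially filled $m\times n$ array with $s$ entries per row and $k$ per column,
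whose rows and columns have sum zero, and whose entries are, up to sign, the first $ms$ positive
integers not divisible by $\ell$.

Assume $3\leq s\leq n$, $3\leq k\leq m$ and $ms=nk$. We prove two results.
(a) For even $s$ and $k$, such an array exists if and only if $4$ divides $ms$ or $t$. This settles
the case left open by Morini and Pellegrini.
(b) For $s$ and $k$ of any parity, and with finitely many exceptions $(m,n,s,k,t)$ in total, such an
array exists if and only if those $ms$ integers have an even sum, $s$ and $k$ are even when $\ell=2$,
and $s,k\neq 3$ when $\ell=3$.
In particular, Archdeacon's conjecture on the existence of Heffter arrays has at most finitely many
counterexamples.
\end{abstract}

\keywords{Relative Heffter array; Archdeacon's conjecture; absorption; cyclic decomposition}
\subjclass[2020]{05B20; 05B30; 05D40}

\maketitle

\section{Introduction}

Heffter arrays are partially filled (p.f.) arrays which Archdeacon \cite{A} devised in order to embed
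complete graphs in surfaces. The following relative version is due to Costa, Morini, Pasotti and
Pellegrini \cite{RelH}. By a \emph{parameter set} we mean a tuple $(m,n,s,k,t)$ of positive integers
with $3\leq s\leq n$, $3\leq k\leq m$, $ms=nk$ and $t\mid 2ms$. For such a tuple we put
$$v=2ms+t,\qquad \ell=\frac vt,\qquad \Phi=\{x\in\Z : 1\leq x\leq v/2,\ \ell\nmid x\}.$$
Then $|\Phi|=ms$, and $\pm\Phi$ represents the elements of $\Z_v$ outside the subgroup of order $t$.

\begin{defi}
A \emph{relative Heffter array} $\H_t(m,n;s,k)$ is an $m\times n$ p.f. array of integers such that:
\begin{itemize}
\item[(a)] there are $s$ entries in each row and $k$ entries in each column;
\item[(b)] the absolute values of the entries are the elements of $\Phi$;
\item[(c)] all row and column sums are $0$ modulo $v$.
\end{itemize}
It is \emph{integer} if these sums are $0$ in $\Z$. We write $\H_t(n;k)$ for $\H_t(n,n;k,k)$.
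\end{defi}

Archdeacon's arrays are those with $t=1$. He conjectured that they always exist, and that they can be
taken integer when $ms\equiv0,3\pmod 4$ \cite[Conjecture 6.3]{A}. This is known for square arrays
\cite{ADDY,CDDY,DW} and for arrays without empty cells \cite{ABD}. Morini and Pellegrini \cite{MP3}
obtained further rectangular families, and Pellegrini and Traetta \cite{PT} proved the integer
statement for odd $k\geq 7\gcd(s,k)$ and $s\neq3,5,6,10$. These results leave infinitely many cases,
for instance the arrays with empty cells and $(s,k)=(5,3)$.

Less is known for general $t$. The existence of an integer $\H_k(n;k)$ was decided in \cite{RelH,Me}.
Other square families appear in \cite{RelHBiem,DLL} and some rectangular ones in \cite{MP3}; see also
the survey \cite{PD}. The work closest to ours is that of Morini and Pellegrini
\cite[Theorem 1.3]{MP}: \emph{if $s$ and $k$ are even and $ms\equiv0\pmod4$, then an integer
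$\H_t(m,n;s,k)$ exists for every divisor $t$ of $2ms$}. The case of even $s,k$ with
$ms\equiv 2\pmod 4$ is left open there and in the sequel \cite{MP2}.

We need three necessary conditions. The first two restate \cite[Proposition 1.2]{MP}, and the third
was found in \cite{RelH} for square arrays.

\begin{prop}\label{nec}
If an integer $\H_t(m,n;s,k)$ exists, then:
\begin{itemize}
\item[(1)] $\Phi$ has an even sum; that is, $ms\equiv0,-t\pmod4$ if $t$ is odd, and
$msv\equiv0\pmod 8$ if $t$ is even;
\item[(2)] if $\ell=2$, then $s$ and $k$ are even;
\item[(3)] if $\ell=3$, then $s\neq3$ and $k\neq3$.
\end{itemize}
Conditions $(2)$ and $(3)$, and also $(1)$ when $t$ is even, are necessary for the existence of any
$\H_t(m,n;s,k)$.
\end{prop}

Call a parameter set \emph{admissible} if it satisfies (1)--(3). We show that admissibility is always
sufficient for even $s$ and $k$, and sufficient with finitely many exceptions in general.

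\begin{thm}\label{even}
Let $(m,n,s,k,t)$ be a parameter set with $s$ and $k$ even. An integer $\H_t(m,n;s,k)$ exists if and
only if $ms\equiv0\pmod4$ or $t\equiv0\pmod4$.
\end{thm}

\begin{thm}\label{main}
There is an absolute constant $N_0$ such that, for every parameter set with $ms\geq N_0$, an integer
$\H_t(m,n;s,k)$ exists if and only if the parameter set is admissible.
\end{thm}

The constant $N_0$ does not depend on $s$, $k$ or $t$. Some bound on $ms$ is needed, since
$(4,4,3,3,8)$ is admissible and there is no integer $\H_8(4;3)$ \cite{RelH}. Our proof gives no
numerical value for $N_0$.

Theorem \ref{even} is proved by an explicit construction in Section \ref{sec:even}. Theorem
\ref{main} is proved in Section \ref{sec:large}, using a partition result established in Sections
\ref{sec:blocks} and \ref{sec:part}. The same proof covers non-integer arrays.

\begin{cor}\label{nonint}
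With finitely many exceptions, a $\H_t(m,n;s,k)$ exists if and only if $(2)$ and $(3)$ hold, and
either $t$ is odd or $(1)$ holds. In particular, Archdeacon's conjecture, in both its integer and its
non-integer form, holds for all but finitely many $(m,n,s,k)$.
\end{cor}

A zero-sum set of at most nine nonzero elements of an abelian group, no two of them opposite, has an
ordering with distinct partial sums \cite[Theorem 4.1]{CMPPSums}. Such orderings of the rows and
columns turn a relative Heffter array into two orthogonal cyclic cycle decompositions of the complete
multipartite graph $K_{\ell\times t}$ \cite[Proposition 2.9]{RelH}. This gives the following.

\begin{cor}
For all but finitely many admissible parameter sets with $s,k\leq9$, and for all of them with
$s,k\in\{4,6,8\}$, the graph $K_{\ell\times t}$ has a cyclic decomposition into $s$-cycles orthogonal
to a cyclic decomposition into $k$-cycles.
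\end{cor}

\section{Notations and preliminaries}

A \emph{line} of a p.f. array is a row or a column. An array is \emph{zero-sum} if each line has sum
zero, and an array or a line is \emph{full} if it has no empty cell. The \emph{skeleton} is the set of
filled cells, and the \emph{support} is the set of absolute values of the entries. The \emph{corner}
of a full array is its top left $2\times2$ subarray.

\begin{proof}[Proof of Proposition \ref{nec}]
If $t$ is even, $\Phi$ is symmetric about $v/4$ and has sum $msv/4$. If $t$ is odd, then so is $\ell$,
and the sum is $\frac{v^2-1}{8}-\ell\frac{t^2-1}{8}\equiv\frac{ms(ms+t)}{2}\pmod 2$. The sum of all
entries has the same parity as the sum of $\Phi$, and it is even if the array is integer or $v$ is
even. This gives (1). If $\ell=2$, then $v$ is even and all entries are odd, which gives (2).

Let $\ell=3$ and, say, $k=3$. The three entries of a column are then congruent modulo $3$. After
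negating some columns, the entries are the first $ms$ terms of $1,-2,4,-5,7,\ldots$ Their sum is
$-ms/2$ or $ms$, which is not $0$ modulo $v=3ms$.
\end{proof}

We use two results on matchings. A \emph{fractional matching} of a hypergraph assigns nonnegative
weights to the edges so that each vertex has weight at most $1$; it is \emph{perfect} if each vertex
has weight $1$. Here the weight of a vertex, or of a pair of vertices, is the total weight of the
edges containing it.

\begin{thm}[Kahn \cite{K}]\label{kahn}
For all $r$ and $\eta>0$ there is $\delta>0$ with the following property. If an $r$-uniform hypergraph
has a fractional matching of total weight $w$ in which each pair of vertices has weight at most
$\delta$, then it has a matching with at least $(1-\eta)w$ edges.
\end{thm}

\begin{lem}[Montgomery {\cite[Lemma 10.7]{Mo}}]\label{mont}
For every large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $W$ and
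$X\sqcup Y$, where $|W|=3h$ and $|X|=|Y|=2h$, such that $W$ can be perfectly matched to $X'\cup Y$ for
every $X'\subseteq X$ of size $h$.
\end{lem}

\section{The case $s$ and $k$ even}\label{sec:even}

By \cite[Theorem 1.3]{MP} and Proposition \ref{nec}(1), Theorem \ref{even} reduces to constructing an
array when $ms\equiv2\pmod4$ and $t\equiv0\pmod4$. We assume this throughout the section. Then $m,n$
are odd, $s,k\equiv2\pmod4$, $n>s\geq 6$ and $\ell$ is even. Transposing if necessary, let $m\geq n$.
As in \cite[Section 5]{MP}, we place a square array on top of an $(m-n)\times n$ array.

Put $\delta=\ell/2$ and
$$Z=\{(2i+1)\ell+j : 0\leq i<t/4,\ |j|<\delta\},$$
so that $\Phi$ is the disjoint union of the pairs $\{z-\delta,z+\delta\}$ with $z\in Z$. The set $Z$
is a grid with odd sides $t/4$ and $\ell-1$, and $|Z|=ms/2$. Write $m=pq$ with $p\mid t/4$ and
$q\mid \ell-1$, and let
$$K=\{2\ell i+j : |i|<p/2,\ |j|<q/2\}.$$
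Then $|K|=m$ and $K=-K$. Cutting the grid into $p\times q$ boxes shows that $Z$ is a disjoint union of
translates $h+K$, where $h$ runs over a set $H=\{h_0,h_1,h_2,\ldots\}$ of odd size $s/2\geq3$. Since
$\ell\in Z$, we may suppose that $\ell=h_0+\kappa^*$ with $\kappa^*\in K$.

\begin{lem}\label{square}
Let $K_0\subseteq K$ satisfy $|K_0|=n$, $K_0=-K_0$ and $\kappa^*\in K_0$. There is a zero-sum
$n\times n$ p.f. array with $s$ entries in each line and support $H+K_0+\{\pm\delta\}$.
\end{lem}

\begin{proof}
Index rows and columns by $0,\ldots,n-1$, read modulo $n$, and let diagonal $g$ consist of the cells
$(i,i+g)$. List $K_0$ as $\kappa_0,\ldots,\kappa_{n-1}$ with $\kappa_2=\kappa^*$ and
$\kappa_0=-\kappa_{n-1}$. For each $i=0,\ldots,n-1$ fill six cells as follows:
$$\begin{array}{c|c|c|c|}
 & i & i+1 & i+3\\\hline
i & & h_0+(-1)^i\delta+\kappa_i & -h_2-\delta-\kappa_i\\\hline
i+1 & -h_0+(-1)^i\delta-\kappa_i & & h_1+\delta+\kappa_i\\\hline
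i+3 & -h_1+\delta+\kappa_i & h_2-\delta-\kappa_i & \\\hline
\end{array}$$
This fills the diagonals $\pm1,\pm2,\pm3$. Split the rest of $H$ into pairs $\{h,h'\}$, one for each
$g=4,8,\ldots,s-6$. For each such pair and each $i$, fill four more cells:
$$\begin{array}{c|c|c|}
 & i+g+1 & i+g+3\\\hline
i & h+\delta+\kappa_i & -h+\delta-\kappa_i\\\hline
i+1 & h'-\delta-\kappa_i & -h'-\delta+\kappa_i\\\hline
\end{array}$$
These fill the diagonals $g,\ldots,g+3$. As $n>s$, we have used $s$ distinct diagonals. As $K_0=-K_0$,
the support is the required one.

The terms $\kappa_i$ cancel in every line of both tables, and every line of the array meets every
diagonal once. Hence the sum of row $i$, and that of column $i$, is $((-1)^i+(-1)^{i-1})\delta=0$ for
$1\leq i\leq n-1$. Since $n$ is odd, row $0$ and column $0$ have sum $2\delta=\ell$.

Put $z=h_1+\kappa_{n-1}$. The cells $(0,2)$, $(3,0)$, $(3,2)$ contain $z+\delta$, $-z+\delta$,
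$-\delta$. Replace these entries by $z-\delta$, $-z-\delta$, $\delta$. This preserves the support and
changes the three cells by $-\ell$, $-\ell$, $\ell$. All line sums are now zero.
\end{proof}

\begin{ex}
For $m=n=7$, $s=6$ and $t=4$ we have $\ell=22$. With $(h_0,h_1,h_2)=(22,15,29)$ and
$(\kappa_0,\ldots,\kappa_6)=(1,2,0,-2,3,-3,-1)$ we get the following integer $\H_4(7;6)$. The three
replaced entries are in bold.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
 & 34 & \mathbf{3} & -41 & -1 & 15 & -10\\\hline
-12 & & 13 & 27 & -42 & -7 & 21\\\hline
19 & -35 & & 33 & 28 & -40 & -5\\\hline
\mathbf{-25} & 17 & \mathbf{11} & & 9 & 26 & -38\\\hline
-43 & -2 & 16 & -31 & & 36 & 24\\\hline
29 & -37 & -4 & 18 & -14 & & 8\\\hline
32 & 23 & -39 & -6 & 20 & -30 & \\\hline
\end{array}$$
\end{ex}

\begin{lem}\label{sets}
The set $K_0$ of Lemma \ref{square} can be chosen so that $H+(K\setminus K_0)$ splits into $(m-n)/2$
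sets of size $s$, each of which has sum zero after a suitable choice of signs.
\end{lem}

\begin{proof}
Let $K\setminus K_0$ avoid $0$ and $\pm\kappa^*$ and be a disjoint union of quadruples
$\{\pm x,\pm y\}$ together with, if $m-n\equiv2\pmod4$, one sextuple $\{\pm x_0,\pm x_1,\pm x_2\}$
with $x_0+x_1+x_2=0$.

We check that the sextuple exists when it is needed. In that case $k-s\geq 4$, and $(m-n)s=n(k-s)$
gives $m-n\geq6$, so $m\geq13$. If $p=1$ or $q=1$, then $K$ contains $e,2e,\ldots,6e$ for some
$e\neq0$, and one of the triples $(e,2e,-3e)$, $(e,4e,-5e)$, $(2e,4e,-6e)$ avoids $\pm\kappa^*$.
Otherwise $K$ contains $15$ distinct elements $ie+jf$ with $|i|\leq1$ and $|j|\leq2$, and one of
$(f,e+f,-e-2f)$, $(2f,e-2f,-e)$ avoids $\pm\kappa^*$.

Let $Q$ be one of the quadruples or the sextuple. We split $H+Q$ into $|Q|/2$ sets by partitioning
$Q$ into pairs for each $h\in H$, and giving the translate by $h$ of one pair to each set. With
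opposite signs, the elements $h+u$ and $h+u'$ contribute $\pm(u-u')$.

For a quadruple and $h=h_0,h_1,h_2$, the first set takes the pairs $\{x,-x\},\{x,y\},\{x,-y\}$ and the
second takes their complements. The contributions can be made to cancel, because $2x=(x+y)+(x-y)$ and
$2y=(x+y)-(x-y)$. For the sextuple and $h=h_i$ with $i\leq2$, the $j$-th set takes $\{\pm x_{i+j}\}$,
with indices modulo $3$, and we use $2x_0+2x_1+2x_2=0$. The other elements of $H$ are treated two at a
time, with the same pairs and opposite contributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Take an $\frac{m-n}{2}\times n$ array, and write the $i$-th signed set of Lemma \ref{sets} in row $i$,
in the columns $is+1,\ldots,is+s$ modulo $n$. Each column receives $(k-s)/2$ entries, an even number.
So the filled cells, viewed as edges between rows and columns, split into even cycles. Alternating
along these cycles, give each cell a sign $\tau=\pm1$ so that the signs in every line have sum zero.

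Now replace each row by two rows, and each entry $z$ with sign $\tau$ by $z+\tau\delta$ above
$-z+\tau\delta$. The result is a zero-sum $(m-n)\times n$ array with $s$ entries per row, $k-s$ per
column, and support $H+(K\setminus K_0)+\{\pm\delta\}$. Placing it below the array of Lemma
\ref{square} gives an integer $\H_t(m,n;s,k)$.
\end{proof}

\section{Blocks and links}\label{sec:blocks}

To prove Theorem \ref{main} we cut a skeleton into pieces of bounded size, nearly all of them full
$a\times b$ rectangles, and make each piece zero-sum. Sets of full zero-sum arrays play a similar role
in \cite{PT}. The partition of $\Phi$ will come from the absorption method of R\"odl, Ruci\'nski and
Szemer\'edi \cite{RRS}, in the form introduced by Montgomery \cite{Mo}. M\"uyesser and Pokrovskiy
\cite{MuP} applied this method to zero-sum partitions of groups.

In this section and the next we fix $\ell\in\{3,4,\ldots\}\cup\{\infty\}$ and integers $a,b\geq3$,
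with $a,b\geq4$ if $\ell=3$. We put $r=ab$ and let $V$ be a large integer. Constants never depend on
$V$. Let $q=\ell$ and $\Lambda=\Z_q\setminus\{0\}$ if $\ell$ is finite, and let $q=1$ and
$\Lambda=\Z_1$ if $\ell=\infty$. An integer is \emph{allowed} if its class modulo $q$ lies in
$\Lambda$; so for $\ell=\infty$ all integers are allowed. Let $\Omega$ be the set of allowed integers
in $[1,V]$.

\begin{defi}
A p.f. array is \emph{proper} if it is zero-sum and its entries have distinct absolute values, all in
$\Omega$. A \emph{block} is the support of a proper full $a\times b$ array. A set is \emph{tileable}
if it is a disjoint union of blocks.
\end{defi}

We call the case $\ell=4$, $\min\{a,b\}=3$ \emph{special}. In this case put $\chi(x)=1$ for odd $x$
and $\chi(x)=-2$ for even $x$; otherwise put $\chi=0$. For a function $f$ and a set $T$ we write
$f(T)=\sum_{x\in T}f(x)$. A set $T\subseteq\Omega$ is \emph{divisible} if $r$ divides $|T|$, the sum
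of $T$ is even and $\chi(T)=0$. Every block is divisible, because for $\ell=4$ a zero-sum triple of
allowed integers has exactly one even member.

We say that an object can be found \emph{freely} if there are constants $\gamma,C>0$ such that, for
all large $V$ and all $F\subseteq\Omega$ with $|F|\leq\gamma V$, it can be found using at most $C$
elements of $\Omega$ besides the prescribed ones, and none of these lies in $F$. The constants must
not depend on the prescribed elements. Such objects can be chosen one after another, disjointly, as
long as at most $\gamma V$ elements are used or forbidden. We find them with the following
observation.

\begin{lem}\label{generic}
Let $f_1,\ldots,f_h$ be nonconstant affine functions with $f_i\neq\pm f_j$ for $i\neq j$. If each
variable ranges over more than $h(2|F|+h)$ values, then at some point the numbers $|f_i|$ are nonzero,
distinct and outside $F$.
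\end{lem}

\begin{proof}
We must avoid at most $h(2|F|+h)$ affine equations, none of which holds identically. A uniformly
random point satisfies each of them with probability less than $1/(h(2|F|+h))$.
\end{proof}

Let $x+y+z=0$ in an abelian group. Cut each side of a rectangle with sides at least $2$ into parts of
length $2$ and at most one part of length $3$. Fill the resulting pieces with
$$\sm{x&-x\\-x&x},\qquad \sm{x&y&z\\-x&-y&-z},\qquad \sm{x&-x\\y&-y\\z&-z},\qquad
\sm{x&y&z\\y&z&x\\z&x&y}.$$
We denote this zero-sum array by $E(x,y,z)$.

A \emph{shape} is the skeleton of an array of one of the following kinds:
\begin{itemize}
\item[(I)] a full array with at least three rows and three columns;
\item[(II)] a square array of order at least $4$ in which exactly the main diagonal is empty;
\item[(III)] an array with at least four full rows and four full columns.
\end{itemize}

\begin{lem}\label{shape}
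Every shape is the skeleton of a zero-sum array $Y$ with allowed entries. For each fixed such $Y$, a
proper array congruent to $Y$ modulo $2$ can be found freely.
\end{lem}

\begin{proof}
For (I) take $E(1,1,-2)$. For (II) take a circulant array whose first row has sum zero and entries in
$\{1,-1,-2\}$.

For (III) we may assume that $\ell$ is finite and that the first four rows and columns are full. We
first work in $\Z_\ell$, where every element is a sum of two nonzero elements, and we use only nonzero
entries. Fill the cells outside the top left $4\times4$ square so that all rows and columns from the
fifth on have sum zero. Cut the square into $2\times2$ quarters. Fill the top left quarter to make the
current sums of columns $1,2$ zero, then the top right one to do so for rows $1,2$, and then the
bottom right one for columns $3,4$. Fill the last quarter with $\sm{x&y\\-x&-y}$ so that row $3$ has
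sum zero. Row $4$ then has sum zero too. Lift the entries to $\Z$. Add multiples of $\ell$ in the
first column to correct all rows but the first, and then in the first row to correct all columns. This
gives $Y$.

In any shape, each cell lies in two full $2\times2$ subarrays with no other common cell. Add
$\xi_R\sm{1&-1\\-1&1}$ to every full $2\times2$ subarray $R$ of $Y$, where $\xi_R$ ranges over the
multiples of $2q$ in $[-\eta V,\eta V]$ and $\eta$ is a small constant. Different entries involve
different nonempty sets of variables, so Lemma \ref{generic} applies.
\end{proof}

\begin{lem}\label{enlarge}
Let $X$ be a full zero-sum $a_0\times b_0$ array of nonzero integers in $[-V,V]$, where
$3\leq a_0\leq a$ and $3\leq b_0\leq b$. Suppose that all entries are allowed, or that $\ell=3$,
$a_0=b_0=3$ and exactly the corner entries are allowed. Then $X$ can be enlarged freely to a zero-sum
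$a\times b$ array with allowed entries and the same corner, whose new entries have distinct absolute
values in $\Omega$. The same new entries enlarge any zero-sum array which differs from $X$ only in the
corner.
\end{lem}

\begin{proof}
We repeatedly replace the last column or the last row $u=(u_1,\ldots,u_h)$ by two zero-sum lines $g$
and $u-g$. First we choose the classes of the $g_i$ modulo $q$, with sum zero, so that all $g_i$ and
$u_i-g_i$ are allowed. There is nothing to do for $\ell=\infty$. Suppose that all $u_i$ are allowed.
\begin{itemize}
\item If $\ell\geq5$, each $g_i$ has $\ell-2>\ell/2$ possible classes, so two of them can produce any
sum.
\item If $\ell=4$ and all $u_i$ are even, then $h$ is even and we take $g_i\equiv(-1)^i$. Otherwise
two of the $u_i$ are odd, and each of them leaves two consecutive classes for $g_i$. These give three
different sums, and with a third entry we get all four.
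\item If $\ell=3$, take $g\equiv-u$.
\end{itemize}
In the exceptional situation with $\ell=3$ we have $a,b\geq 4$, and we begin by splitting the last
column and then the last row. Each time at least two $u_i$ are divisible by $3$. For these $g_i$ may
be $1$ or $2$ modulo $3$, so any sum can be produced. After these two steps all entries are allowed.

Now let $g_i$, for $i<h$, range over its class within distance $V/(4h)$ of $u_i/2$, and put
$g_h=-g_1-\cdots-g_{h-1}$. All new entries lie in $[-V,V]$. Since $h\geq3$ and $u_i\neq0$, Lemma
\ref{generic} applies to the $2h$ functions $g_i$ and $u_i-g_i$.
\end{proof}

A \emph{link} between distinct $x,y\in\Omega$ is a set $L\subseteq\Omega\setminus\{x,y\}$ such that
$L\cup\{x\}$ and $L\cup\{y\}$ are both tileable. Links can be composed: if $L$ links $x,x'$ and $L'$
links $x',y$, and all elements involved are distinct, then $L\cup\{x'\}\cup L'$ links $x,y$.

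\begin{lem}\label{link}
A link between any two distinct $x,y\in\Omega$ of the same parity can be found freely.
\end{lem}

\begin{proof}
Consider the zero-sum array
$$M(c,z,w)=\begin{array}{|c|c|c|}\hline
c-z & z & -c\\\hline
w+z & w-z & -2w\\\hline
-c-w & -w & c+2w\\\hline
\end{array}\;.$$
Replacing $z$ by $-z$ changes only the corner. Its only effect on the support is to replace $|c-z|$ by
$|c+z|$. We use a sequence $x_0=x,x_1,\ldots,x_j=\pm y$ of integers of the same parity, with
$j\in\{2,3\}$. To step $i$ we attach the two arrays $M(c_i,\pm z_i,w_i)$, where $c_i$ and $z_i$ are
the numbers $(x_i\pm x_{i-1})/2$ in some order. The inner terms $x_i$ and the $w_i$ are variables in
$[-V/10,V/10]$, with classes modulo $2q$ to be specified below.

All entries lie in $[-V,V]$. Since $x,y$ are distinct and positive, the inner $x_i$ and the functions
$$c_i,\quad z_i,\quad w_i,\quad w_i+z_i,\quad w_i-z_i,\quad w_i+c_i,\quad 2w_i,\quad 2w_i+c_i$$
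are nonconstant and distinct up to sign. Suppose that the classes can be chosen so that the arrays
satisfy the congruence hypothesis of Lemma \ref{enlarge}. Then Lemmas \ref{generic} and \ref{enlarge}
freely give disjoint links between $|x_{i-1}|$ and $|x_i|$, and we compose them. This settles
$\ell=\infty$.

\emph{Case $\ell=3$.} Take $j=2$, $x_1\equiv-x$ and $x_2=\pm y\equiv x\pmod6$. Let
$c_i=(x_i+x_{i-1})/2$ and $w_i\equiv0\pmod 3$. Then exactly the corner entries are allowed.

\emph{Case $\ell\geq5$, or $\ell=4$ with $x,y$ odd.} Up to sign, there are at least two classes modulo
$2\ell$ of allowed integers with the parity of $x$. So we can choose $j$ and allowed classes with
$x_i\not\equiv\pm x_{i-1}\pmod{2\ell}$ for all $i$. In each step $c$, $z$ and $c\pm z$ are then
nonzero in $\Z_\ell$. If one of $c,z$ has order other than $2$ and $3$, call that one $c$ and take
$w\equiv c$. Otherwise, as $c\neq\pm z$, we may suppose that $c$ has order $2$ and $z$ has order $3$,
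and we take $w\equiv\ell/6$. In both cases all entries are allowed.

\emph{Case $\ell=4$ with $x,y$ even.} Here we use a different array. Put $\sigma=x+y$ and let
$u,w\equiv3\pmod4$ range within distance $V/20$ of $\sigma/3$. The zero-sum array
$$\begin{array}{|c|c|c|}\hline
x & u-x & -u\\\hline
w-x & w-y & \sigma-2w\\\hline
-w & \sigma-u-w & u+2w-\sigma\\\hline
\end{array}$$
has allowed entries in $[-V,V]$, and interchanging $x$ and $y$ changes only its corner. Lemmas
\ref{generic} and \ref{enlarge} freely give distinct odd numbers $x'=|u-x|$, $y'=|u-y|$ and a set $D$
such that $D\cup\{x,x'\}$ and $D\cup\{y,y'\}$ are blocks. The previous case gives a link $L$ between
$x'$ and $y'$, disjoint from these blocks. Then $D\cup L\cup\{x',y'\}$ links $x$ and $y$.
\end{proof}

The \emph{type} of a set is the pair formed by its numbers of even and of odd elements.

\begin{lem}\label{absorb}
There are types $\pi_1,\pi_2$, with both coordinates of $\pi=\pi_1+\pi_2$ positive, such that:
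\begin{itemize}
\item[(1)] blocks of type $\pi_1$ and blocks of type $\pi_2$ can be found freely;
\item[(2)] every divisible set $T$ has type $\alpha_1\pi_1+\alpha_2\pi_2$ for some integers
$\alpha_i=O(|T|)$;
\item[(3)] for every $T\subseteq\Omega$ of type $\pi$ one can freely find
$A_T\subseteq\Omega\setminus T$ such that $A_T$ and $A_T\cup T$ are tileable.
\end{itemize}
\end{lem}

\begin{proof}
In the special case take $\pi_1=\pi_2=(r/3,2r/3)$. This is the type of every block, so (1) follows
from Lemma \ref{shape}, and (2) is clear.

Otherwise we exhibit two zero-sum $a\times b$ arrays with allowed entries whose numbers of odd entries
differ by $2$. If $\ell\neq4$, take the $3\times3$ array $E(1,1,-2)$, and the same array with its
corner replaced by $\sm{4&-2\\-2&1}$. If $\ell=4$, take $\sm{C&-C\\-C&C}$ with $C=\sm{1&-1\\-1&2}$,
and the same array with its corner replaced by $\sm{2&-2\\-2&3}$. Enlarge both by Lemma \ref{enlarge},
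for one fixed $V$, and let $\pi_1,\pi_2$ count their even and odd entries. Lemma \ref{shape} gives
(1). Item (2) holds because a divisible set has size divisible by $r$ and an even number of odd
elements.

For (3), choose a disjoint union $B$ of a block of type $\pi_1$ and one of type $\pi_2$. Match $T$ to
$B$ preserving parity, and choose disjoint links between the matched elements. Let $A_T$ be the union
of $B$ and the links. To tile $A_T$, combine each link with its end in $B$. To tile $A_T\cup T$,
combine each link with its end in $T$, and use the two blocks of $B$.
\end{proof}

\section{Partitions into blocks}\label{sec:part}

We now show that every divisible set containing nearly all of $\Omega$ is tileable. We first tile it
fractionally, then approximately, and finally exactly.

A full zero-sum array is determined by its entries outside the last row and column, and these are
arbitrary. Hence a real zero-sum $a\times b$ array can be rounded, with error $O(1)$, to an integer
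zero-sum array with any prescribed zero-sum pattern of classes modulo $q$.

Let $X$ be a zero-sum $a\times b$ array of allowed integers, and let $\eta>0$. Its
\emph{$\eta$-perturbation} is obtained by adding $\xi_R\sm{1&-1\\-1&1}$ to each $2\times2$ subarray
$R$, where the $\xi_R$ are independent uniformly random multiples of $q$ in $[-\eta V,\eta V]$.

For $x\in\Omega$, choose $y,z\in\Lambda$ with $x+y+z=0$ in $\Z_q$. Round the real array
$(x\,e_ie_j)$, where $(e_1,e_2,\ldots)=(1,-\frac12,-\frac12,0,\ldots)$, to the pattern $E(x,y,z)$,
keeping $x$ in the cell $(1,1)$. Then perturb it using only the subarrays $R$ which avoid this cell,
with a constant $\eta$ so small that all other entries stay in $[-3V/4,3V/4]$. We call this random
array the \emph{star} at $x$.

A pair $\{y,z\}$ is \emph{tied} to each of $y$, $z$, $y+z$ and $|y-z|$. Let $\Psi\subseteq\Omega$ and
let $G$ be a set of pairs of elements of $\Psi$. We call $(\Psi,G)$ \emph{$\gamma$-mild} if
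$|\Omega\setminus\Psi|\leq\gamma V$ and at most $\gamma V$ pairs of $G$ are tied to any one
$x\in\Psi$. A block is \emph{good} if it lies in $\Psi$ and contains no pair of $G$.

\begin{lem}\label{random}
Let $(\Psi,G)$ be $\gamma$-mild. Consider the star at some $x\in\Psi$, or an $\eta$-perturbation, with
$\eta$ fixed, whose entries always lie in $[-V,V]$. With probability $1-O(\gamma+1/V)$ this array is
proper and its support is good. In particular, a block containing a prescribed element can be found
freely.
\end{lem}

\begin{proof}
Each entry, other than $x$ in the star, involves some $\xi_R$, and so takes any given value with
probability $O(1/V)$. Two such entries involve different sets of variables, and so take any given pair
of values with probability $O(1/V^2)$, with one exception: two entries of the star which form a line
of length three with $x$. These two have sum $-x\neq0$, so their absolute values are equal with
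probability $O(1/V)$, and otherwise form a pair tied to $x$. Since $|G|\leq\gamma V^2$ and at most
$\gamma V$ pairs of $G$ are tied to $x$, a union bound gives the estimate. For the last claim take
$G=\emptyset$.
\end{proof}

\begin{lem}\label{frac}
There is $\gamma_0>0$ such that, for large $V$, if $(\Psi,G)$ is $\gamma_0$-mild and $\chi(\Psi)=0$,
then the hypergraph of good blocks on $\Psi$ has a perfect fractional matching.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $V\to\infty$ which are $o(1)$-mild. For each of
them Farkas' lemma gives $f\colon\Psi\to\R$ with
\begin{equation}\label{farkas}
f(\Psi)<0\qquad\text{and}\qquad f(B)\geq0\ \text{ for every good block } B.
\end{equation}
In the special case, add a multiple of $\chi$ so that $f$ has the same minimum on the odd and on the
even elements. In all cases, scale so that $\min f=-1$, and replace $f$ by $\min\{f,r\}$. These steps
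preserve \eqref{farkas}. Extend $f$ to an even function on $\Z$ which vanishes outside $\pm\Psi$.

\emph{Step 1: passing to a limit.} For $(\xi,\rho)\in[-1,1]\times\Lambda$, evaluate $f$ at an integer
of class $\rho$ nearest to $\xi V$. These functions are uniformly bounded, so along a subsequence they
converge weak-$*$ in $L^\infty$ to a function $\phi$ on $[-1,1]\times\Lambda$. It satisfies
$\phi(-p)=\phi(p)$ and has mean $\mu\leq0$. Moreover, for intervals $I\subseteq[-1,1]$ of any fixed
length, the average of $f$ over the integers of class $\rho$ in $VI$ tends to the average of
$\phi(\cdot,\rho)$ over $I$. This convergence is uniform in $I$, because $f$ is bounded.

Let $(p_{ij})$ be a zero-sum $a\times b$ array over $\R\times\Z_q$ whose entries lie in
$(-1,1)\times\Lambda$ and are Lebesgue points of $\phi$. We claim that
\begin{equation}\label{limit}
\sum_{i,j}\phi(p_{ij})\geq0.
\end{equation}
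Multiply the real coordinates by $V$, round to the given classes, and take the $\eta$-perturbation for
a small $\eta$. By Lemma \ref{random} and \eqref{farkas}, the expected sum of $f$ over its entries is
at least $-o(1)$. For each entry, condition on all but one of the variables it involves and apply the
convergence of averages. This gives $\sum\E\,\phi(p_{ij}+(\eta U_{ij},0))\geq0$, where each $U_{ij}$
is a sum of independent uniform variables on $[-1,1]$. Letting $\eta\to0$ proves \eqref{limit}.

\emph{Step 2: a random triple.} Fix three unit vectors of $\R^3$ with sum zero, and let
$\xi_1,\xi_2,\xi_3$ be their scalar products with a uniformly random point of the unit sphere. By
Archimedes' theorem each $\xi_i$ is uniform on $[-1,1]$. Their joint law has positive density on the
disc
$$D=\{(\xi_1,\xi_2,\xi_3):\xi_1+\xi_2+\xi_3=0,\ \xi_1^2+\xi_2^2+\xi_3^2<3/2\}.$$
Independently, let $(\rho_1,\rho_2,\rho_3)$ be a uniformly random zero-sum triple in $\Lambda^3$. Each
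$\rho_i$ is uniform on $\Lambda$, since for finite $\ell$ each value has $\ell-2$ completions. Thus
the points $p_i=(\xi_i,\rho_i)$ have sum zero, and $\E\,\phi(p_i)=\mu$.

\emph{Step 3: $\phi=\lambda\chi$ almost everywhere on $[-\frac34,\frac34]\times\Lambda$, for some
constant $\lambda$.} Here $\chi$ is read as a function of the class modulo $q$.

Suppose that $a,b\geq4$. Replace one $2\times2$ piece of $E(p_1,p_2,p_3)$ by $\sm{p&-p\\-p&p}$. Taking
expectations in \eqref{limit} gives $4\phi(p)+(r-4)\mu\geq0$ for almost all $p$. As $\mu\leq0$, we get
$\phi\geq0$, and hence $\phi=0$, almost everywhere.

Now suppose that $\min\{a,b\}=3$, so $\ell\geq4$. Applied to $E(p_1,p_2,p_3)$, inequality
\eqref{limit} says that $\phi(p_1)+\phi(p_2)+\phi(p_3)\geq0$ almost surely. The expectation is
$3\mu\leq0$. Hence, for every zero-sum triple in $\Lambda^3$,
\begin{equation}\label{cauchy}
\phi(\xi_1,\rho_1)+\phi(\xi_2,\rho_2)+\phi(\xi_3,\rho_3)=0
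\end{equation}
almost everywhere on $D$. For $|\xi|<1$ the point $(\xi,-\xi/2,-\xi/2)$ lies in $D$. Averaging
\eqref{cauchy} over $\xi_2$ in a short interval around $-\xi/2$ shows that $\phi(\cdot,\rho_1)$ agrees
almost everywhere near $\xi$ with a continuous function. So we may take $\phi$ continuous on
$(-1,1)\times\Lambda$, and then \eqref{cauchy} holds on all of $D$.

If $\ell=\infty$, the points $(0,0,0)$ and $(\xi,-\xi,0)$ give $\phi=0$ for $|\xi|\leq3/4$. Let $\ell$
be finite, and consider the even function $\psi=\phi(0,\cdot)$. Summing \eqref{cauchy} at the origin
over the $\ell-2$ triples with $\rho_1=\rho$ gives
$$(\ell-4)\psi(\rho)=-2\psi(\Lambda).$$
For $\ell\geq5$ it follows that $\psi$ is constant, and hence zero. For $\ell=4$ we have
$\psi(1)=\psi(3)$ and $2\psi(1)+\psi(2)=0$. In both cases $\psi=\lambda\chi$ for some $\lambda$. The
even function $\phi'=\phi-\lambda\chi$ satisfies \eqref{cauchy} and vanishes for $\xi=0$. The point
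$(\xi,-\xi,0)$ with classes $(\rho,-\sigma,\sigma-\rho)$ now gives
$\phi'(\xi,\rho)+\phi'(\xi,\sigma)=0$ for $|\xi|\leq3/4$ and $\rho\neq\sigma$. Since $|\Lambda|\geq3$,
we conclude that $\phi'=0$ there.

\emph{Step 4: the contradiction.} Choose $x\in\Psi$ with $f(x)=-1$ and $\lambda\chi(x)\geq0$. This is
possible in the special case because both parities attain the minimum. The values of $\chi$ on the
other entries of the star at $x$ add up to $-\chi(x)$. By Step 3 and the uniform convergence of
averages, the expected sum of $f$ over the star is therefore $-1-\lambda\chi(x)+o(1)\leq-1+o(1)$. By
Lemma \ref{random} and \eqref{farkas} it is at least $-o(1)$, a contradiction.
\end{proof}

The next proof uses a known device, which spreads a fractional matching by forbidding heavy pairs; see
for instance \cite{BKMM}.

\begin{cor}\label{almost}
If $|\Omega\setminus\Psi|\leq\gamma_0V/2$ and $\chi(\Psi)=0$, then $\Psi$ has a tileable subset which
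misses only $o(V)$ of its elements.
\end{cor}

\begin{proof}
Fix $M$. We construct fractional matchings $w_1,\ldots,w_M$ on the blocks in $\Psi$. Let $G_i$ consist
of the pairs which have weight more than $1/M$ in some $w_j$ with $j<i$. Then $|G_i|=O(V)$, so only
$O(1)$ elements are tied to more than $\gamma_0V$ pairs of $G_i$. Delete these from $\Psi$, and delete
$O(1)$ further elements so that $\chi$ again has sum zero. Lemma \ref{frac}, applied to the remaining
set and the pairs of $G_i$ inside it, gives $w_i$, of total weight $|\Psi|/r-O(1)$.

A pair has weight more than $1/M$ in at most one $w_i$. So it has weight at most $2/M$ in the average
of $w_1,\ldots,w_M$. As $M$ is arbitrary, Theorem \ref{kahn} gives the result.
\end{proof}

\begin{prop}\label{tile}
There is $\varepsilon>0$ such that, for large $V$, every divisible $\Psi\subseteq\Omega$ with
$|\Omega\setminus\Psi|\leq\varepsilon V$ is tileable.
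\end{prop}

\begin{proof}
Let $\varepsilon$ be small. By Lemmas \ref{random} and \ref{absorb}(1), there is a constant $c>0$ for
which $\Psi$ contains the following families, each of at least $cV$ blocks: for each $x\in\Psi$, a
family of blocks which pairwise meet exactly in $x$; and for $i=1,2$, a family of disjoint blocks of
type $\pi_i$.

Let $p>0$ be a small constant and put $\beta=cp^r/2$. Select each element of $\Psi$ independently with
probability $p$. By Chernoff's inequality and a union bound, we obtain a set $R$ with $|R|\leq2pV$
such that at least $\beta V$ blocks of each family lie in $R$, apart from the common element $x$ in
families of the first kind.

Put $h=\lceil2pV\rceil$ and $g=\lfloor\beta V/(4r)\rfloor\leq h$. Choose disjoint sets
$X,Y\subseteq\Psi$ of types $(h+g)\pi$ and $2h\pi$, with $R\subseteq X$. For each parity take the
graph of Lemma \ref{mont}, with $h$ multiplied by the corresponding coordinate of $\pi$. Identify the
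elements of $X$ and $Y$ of that parity with vertices of the classes of the same names, and delete the
surplus vertices of the class $X$. Divide the vertices of the two classes $W$ into $3h$ groups, each
containing the numbers of vertices from the even and the odd graph given by $\pi$.

Let $\mathcal T$ consist of all sets obtained by choosing distinct neighbours for the vertices of one
group. These sets have type $\pi$, and $|\mathcal T|\leq3h\cdot100^{2r}$. As $p$ and $\varepsilon$ are
small, Lemma \ref{absorb}(3) gives pairwise disjoint sets $A_T\subseteq\Psi\setminus(X\cup Y)$ for
$T\in\mathcal T$. Their union $A$ is tileable and has size $O(pV)$. If $X'\subseteq X$ has type
$h\pi$, the two perfect matchings of Lemma \ref{mont} partition $X'\cup Y$ into members of
$\mathcal T$. Hence
\begin{equation}\label{robust}
A\cup X'\cup Y\ \text{ is tileable for every } X'\subseteq X \text{ of type } h\pi.
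\end{equation}

The set $\Psi\setminus(A\cup X\cup Y)$ is divisible. For small $p$ and $\varepsilon$, Corollary
\ref{almost} tiles all of it except a divisible set $S$ of size $o(V)$. Cover the elements $x\in S$
one at a time by disjoint blocks whose other elements lie in $R$. This is possible because each
element already used excludes at most one block of the family of $x$.

The set $U\subseteq R$ used in this way is divisible, so it has type $\alpha_1\pi_1+\alpha_2\pi_2$
with $\alpha_i=o(V)$. Choose further disjoint blocks in $R\setminus U$, namely $g-\alpha_i$ of type
$\pi_i$ for $i=1,2$. This too is possible, because altogether we use $2rg\leq\beta V/2$ elements of
$R$. The unused part of $X$ now has type $h\pi$, and \eqref{robust} completes the tiling.
\end{proof}

\section{The case $ms$ large}\label{sec:large}

Consider a sequence of parameter sets with $ms\to\infty$ and $k\leq s$, in which each of $k$ and $s$
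is constant or tends to infinity. Put $a=k$ if $k$ is constant and $a=4$ otherwise. Likewise put $b=s$
if $s$ is constant and $b=4$ otherwise. We regard a set of cells as an array on the rows and columns
which it meets, taken in any order.

\begin{lem}\label{skeleton}
For all late terms of the sequence there is an $m\times n$ skeleton, with $s$ cells per row and $k$
per column, which splits into full $a\times b$ rectangles and exceptional pieces. The exceptional
pieces come from a fixed finite list of shapes and contain $o(ms)$ cells in total. If $k=3$, every
column of every piece has three cells.
\end{lem}

\begin{proof}
Let $d=\gcd(s,k)$, $s=ds'$ and $k=dk'$. Then $m=ck'$ and $n=cs'$ for an integer $c\geq d$. Start from
a $c\times c$ skeleton with $d$ cells in each line, and \emph{inflate} it by replacing each cell with
a $k'\times s'$ rectangle. The result has the required line sizes, and each original column becomes a
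full $k\times s'$ rectangle.

Suppose that $s$, and hence $k$, is constant. Write $c=\alpha d+\beta(d+1)$ with $0\leq\beta<d$. Place
along the diagonal $\alpha$ full squares of order $d$ and $\beta$ squares of order $d+1$ with empty
main diagonal. The former inflate to $a\times b$ rectangles. The inflation of each of the latter
splits into $k\times s'$ rectangles, which have shape (I) if $s'\geq3$. If $s'\leq2$, then $k'=1$ and
$d=k$, and it splits instead into $s'$ pieces of shape (II).

Suppose now that $s\to\infty$. We inflate the \emph{band} of cells $(i,j)\in\Z_c^2$ with
$j-i\in\{0,\ldots,d-1\}$. For the terms with $s'\geq\sqrt s$, cut the side $s'$ of each $k\times s'$
rectangle into parts of length $4$ and at most three parts of length $5$. If $k\to\infty$, cut the
side $k$ in the same way. This gives the required pieces.

Along the other terms $d>\sqrt s\to\infty$, so $a=b=4$. The skeleton is a union of $k's'$ copies of
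the band. It suffices to split the band, which has $cd$ cells, with $O(c)$ exceptional cells. Put
$p=\lfloor c/4\rfloor$ and $g=\lfloor d/4\rfloor$; we may assume $g\geq27$. Cut $\Z_c$ into
consecutive intervals $I_\alpha$, $\alpha\in\Z_p$, of length $4$, except for at most three of length
$5$. Call $I_\alpha\times I_{\alpha+e}$ a tile of \emph{slope} $e\in\Z_p$. For $0\leq e<p$, the
differences $j-i$ on such a tile lie in $[4e-4,4e+7]$ modulo $c$. So the tile is full if
$1\leq e\leq g-2$, and empty if $g+2\leq e\leq p-2$. Each remaining slope is congruent to a value $e$
in the following table, and we choose one such value for it.
$$\begin{array}{c|ccccc}
e & 0 & -1 & g-1 & g & g+1\\\hline
e' & 1 & 4 & g-2 & g-5 & g-7\\
e'' & 2 & 5 & g-3 & g-6 & g-8\\
e'+e''-e & 3 & 10 & g-4 & g-11 & g-16
\end{array}$$
The fifteen numbers below the line are distinct slopes of full tiles. For each chosen $e$, the sets
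$$(I_\alpha\cup I_{\alpha+e-e''})\times(I_{\alpha+e}\cup I_{\alpha+e'}),\qquad\alpha\in\Z_p,$$
partition the tiles of the four slopes in its column. Each of them contains three full tiles, so its
filled cells form a shape (III) with sides at most $10$. These pieces contain $O(c)$ cells. All other
nonempty tiles are full, and those which are not $4\times4$ contain $O(c)$ cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{nec}. Suppose that there are admissible parameter sets with
$ms\to\infty$ which have no integer array. They have $\ell\geq3$ by Theorem \ref{even}. After
transposing and passing to a subsequence, we may assume that $k\leq s$ and that each of $k,s,\ell$ is
constant or tends to infinity. Define $a$ and $b$ as above. If $\ell=3$, then $a,b\geq4$ by
admissibility.

We apply Sections \ref{sec:blocks} and \ref{sec:part} with $V=\lfloor v/2\rfloor+1\geq ms$ and with
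the limit of $\ell$, which may be $\infty$. Then $\Phi\subseteq\Omega$ and
$|\Omega\setminus\Phi|=o(V)$. Take the skeleton of Lemma \ref{skeleton}. By Lemma \ref{shape} we can
fill its exceptional pieces, one after another, with proper arrays having disjoint supports in $\Phi$,
since only $o(V)$ elements ever have to be avoided.

Let $\Psi$ be the unused part of $\Phi$. Its size is $r$ times the number of remaining $a\times b$
rectangles. Its sum is even, because this holds for $\Phi$ and for the support of any proper array. In
the special case, $\Phi$ is a union of triples $\{4i+1,4i+2,4i+3\}$, and the exceptional pieces have
columns of size three, so $\chi(\Psi)=0$. Thus $\Psi$ is divisible and $|\Omega\setminus\Psi|=o(V)$.
By Proposition \ref{tile}, for late terms $\Psi$ is a disjoint union of blocks. Writing the
corresponding arrays in the remaining rectangles gives an integer $\H_t(m,n;s,k)$, a contradiction.
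\end{proof}

\begin{proof}[Proof of Corollary \ref{nonint}]
Only finitely many parameter sets have a given value of $ms$. By Proposition \ref{nec} and Theorem
\ref{main}, it remains to construct arrays for large $ms$ when $t$ is odd, (3) holds and $\Phi$ has an
odd sum. Then $v$ and $\ell$ are odd, and neither of $(v\pm1)/2$ is divisible by $\ell$. Replace the
element $(v-1)/2$ of $\Phi$ by $(v+1)/2$. The new set has an even sum and lies in $\Omega$, so the
preceding proof gives a zero-sum array with this support. Since $(v+1)/2\equiv-(v-1)/2\pmod v$,
reduction modulo $v$ yields a $\H_t(m,n;s,k)$.
\end{proof}

\section{Conclusions}

The existence problem for integer relative Heffter arrays is now solved for even $s$ and $k$. For
arbitrary $s$ and $k$, Theorem \ref{main} shows that Proposition \ref{nec} accounts for every infinite
family of obstructions.

We have not determined the finite set of admissible parameter sets without an integer array. It
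contains $(4,4,3,3,8)$, and each of its members has $s$ or $k$ odd. The integer form of Archdeacon's
conjecture says that none of them has $t=1$, and this remains open. Lemma \ref{frac} and the proof of
Theorem \ref{main} argue by compactness, so they would have to be made quantitative to obtain a value
of $N_0$.

\end{document}
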